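\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}

\newcommand{\Pol}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Open}{\operatorname{Open}}
\newcommand{\Point}{\operatorname{Point}}
\newcommand{\Inv}{\operatorname{Inv}}

\title{The Isomorphism Conjecture with One-Way Permutations and an Infinite Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an oracle relative to which the Berman--Hartmanis isomorphism conjecture is true, the polynomial hierarchy is infinite, and exponentially secure one-way permutations exist. Hence no relativizing argument refutes the conjecture from these hardness assumptions. A second oracle satisfies $\NP=\UP$ and has an infinite polynomial hierarchy.
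\end{abstract}

\section{Introduction}

The isomorphism problem for complete sets goes back to L.~Berman and J.~Hartmanis \cite{BH}, who observed in 1977 that the known $\NP$-complete sets are polynomial time recodings of each other.

\begin{definition}
Let $O$ be an oracle. All machines below have access to $O$, and completeness refers to polynomial time many-one reductions.
\begin{itemize}
\item A class has the \emph{isomorphism property} if for any two of its complete sets there is a bijection of $\{0,1\}^*$, computable and invertible in polynomial time, which maps one onto the other. The \emph{isomorphism conjecture} says that $\NP$ has this property.
\item A length-preserving, polynomial time permutation $\pi$ is an \emph{exponentially secure one-way permutation} if there is $\varepsilon>0$ such that every probabilistic machine running in time $2^{\varepsilon m}$ inverts $\pi$ on a uniform input of length $m$ with probability at most $2^{-\varepsilon m}$, for all large $m$.
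\item $\UP$ consists of the sets accepted by $\NP$-machines which have at most one accepting path on each input.
\end{itemize}
\end{definition}

The classical objection to the conjecture is due to D.~Joseph and P.~Young \cite{JY}. The image of a complete set under an injective one-way function is complete, and there is no visible reason why it should be isomorphic to the original set. S.~Kurtz, S.~Mahaney and J.~Royer \cite{KMR} confirmed this objection relative to a random oracle.

In the other direction, S.~Homer and A.~Selman \cite{HS} obtained the isomorphism property for $\Sigma^p_2$ relative to an oracle. S.~Fenner, L.~Fortnow and S.~Kurtz \cite{FFK} found the first oracle for the conjecture itself. It satisfies $\Pol=\UP$, so it removes all injective one-way functions. The oracle of R.~Beigel, H.~Buhrman and L.~Fortnow \cite{BBF} removes them too, and collapses the hierarchy. J.~Rogers \cite{Rogers} combined the conjecture with $\Pol\ne\UP$, that is, with injective functions which are hard to invert in the worst case.

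This leaves the question whether the conjecture can hold alongside the usual hardness assumptions. To our knowledge, no oracle was known to combine it with cryptographic one-way permutations, or with an infinite hierarchy. We obtain both.

\begin{theorem*}
There is an oracle relative to which the following hold.
\begin{enumerate}
\item The isomorphism conjecture is true. Moreover $\Sigma^p_k$ and $\Pi^p_k$ for every $k\ge1$, $\mathsf{PSPACE}$, $\mathsf{EXP}$ and $\mathsf{NEXP}$ have the isomorphism property.
\item The polynomial hierarchy is infinite.
\item There is an exponentially secure one-way permutation.
\end{enumerate}
\end{theorem*}

Our second result concerns unique witnesses. C.~Rackoff \cite{Rackoff} gave an oracle with $\Pol\neq\UP=\NP$. By \cite{HNOS}, the hierarchy collapses if a nondeterministic machine can single out one satisfying assignment of each satisfiable formula. Whether $\NP=\UP$ already implies a collapse is an old question, for which we know of no earlier oracle counterexample (see \cite{Fortnow} for a survey of open oracle problems).

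\begin{theorem*}
There is an oracle relative to which $\NP=\UP$ and the polynomial hierarchy is infinite.
\end{theorem*}

The case distinction in the first proof parallels one in S.~Hoffelner's model of $\mathbf\Sigma^1_3$-separation \cite{Ho}. There, each pair of sets is either made to intersect by a legal forcing, or else a separating set is coded. The difficulty is that the sets can refer to the codes. It is overcome by writing the codes into generic, independent areas, so that legal forcings are closed under products. The failure of the first alternative is then exactly what makes the coding safe.

We apply a similar dichotomy to reductions, with a product measure in place of the product forcing. A reduction which identifies two points is destroyed by independent random bits. Otherwise we code its inverse on a random area, and injectivity makes the code harmless. The second theorem uses, like \cite{Ho}, a notion of legality which is narrowed step by step. No set theory is needed.

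Several ingredients have predecessors in complexity theory. Destroying a promise whenever possible is familiar from generic oracles \cite{BI,FFK}. Testing a reduction on a language defined by hidden oracle strings is also the starting point of \cite{FFK}. The security proof follows the pattern of \cite{IR,GKMRV}, and the counting argument in section five is modelled on A.~Razborov's proof of the switching lemma \cite{Razborov}.

Section two lists the results we quote. Section three defines the first oracle, and section four proves the first theorem. Section five proves the second theorem and depends only on section two. Section six contains some questions.

\section{Preliminaries}

\subsection{Notation}

Sets of strings are identified with their characteristic functions, and logarithms are binary. The query tape is erased after each query, so the total length of the queries in a run is at most its running time.

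We often describe an oracle by \emph{questions} with polynomially long \emph{answers}. Formally the oracle is the set of triples $\langle Q,j,b\rangle$ such that the $j$-th bit of the answer to $Q$ is $b$. Malformed questions have the answer $\bot$.

Let $(f_e : e\ge1)$ enumerate the polynomial time oracle transducers, where $f_e$ runs for at most $m^e+e$ steps on inputs of length $m$, whatever the oracle. A \emph{strong reduction} is an injective, length-increasing, polynomial time reduction whose range can be decided, and whose inverse can be computed, in polynomial time.

\subsection{The results which are used}

The first fact is the polynomial time Cantor--Bernstein theorem of \cite{BH}, which holds relative to every oracle.

\begin{fact}\label{CB}
Two sets which strongly reduce to each other are polynomial time isomorphic.
\end{fact}

B.~Rossman, R.~Servedio and L.-Y.~Tan \cite{RST} proved that for each constant $d\geq2$ there are explicit read-once formulas of depth $d$ in $N$ variables which agree with any circuit of depth $d-1$ and size at most $2^{N^{1/(6(d-1))}}$ on at most a fraction $1/2+o(1)$ of the inputs. They concluded that the hierarchy is infinite relative to a random oracle. We use the following form of their conclusion.

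\begin{fact}\label{RST}
Let $Y$ be a fixed oracle and $k\ge 1$. For almost every $A$ we have $\PH^A\not\subseteq\Sigma_k^{p,A\oplus Y}$.
\end{fact}

The additional oracle does not affect the argument. The test language evaluates at $1^n$ their formula of depth $k+2$ on $2^{\Omega(n)}$ bits of $A\cap\{0,1\}^n$. Once $Y$ and the remaining bits of $A$ are fixed, a $\Sigma^p_k$-machine on input $1^n$ is a circuit of depth $k+1$ and size $2^{n^{O(1)}}$. Along a sufficiently sparse sequence of lengths it therefore errs each time with conditional probability at least $1/3$.

\begin{lemma}\label{hierarchy}
Let $A$ be uniformly random, and let $Y$ be a random oracle of any distribution which is independent of $A$. Suppose that almost surely $A\in\NP^O$ and $O\in\Pol^{\NP^{A\oplus Y}}$. Then almost surely $\PH^O$ is infinite.
\end{lemma}

\begin{proof}
If $\PH^O=\Sigma_k^{p,O}$, then $\PH^A\subseteq\PH^O\subseteq\Sigma_{k+1}^{p,A\oplus Y}$. By Fact \ref{RST} and Fubini's theorem this has probability zero.
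\end{proof}

We also use L\'evy's conditional Borel--Cantelli lemma. If the events $E_n$ are adapted to a filtration $(\mathcal G_n)$, then, up to a null set, infinitely many $E_n$ occur if and only if $\sum_n\Pr[E_n\mid\mathcal G_{n-1}]=\infty$.

\section{The first oracle}

\subsection{The ground data}

Let $\mathcal N=\{2^{2^j}:j\ge1\}$. A \emph{region} is a pair $r=(e,n)$ with $n\in\mathcal N$ and $1\le e\le\log\log n$. Put
\[
X_r=\{1^e0u : u\in\{0,1\}^{8n}\},\qquad T_r=(8n+e+1)^e+e .
\]
The sets $X_r$ are pairwise disjoint, and $T_r$ bounds the running time of $f_e$ on $X_r$. An \emph{address} of $r$ is a pair $(w,i)$ with $w\in\{0,1\}^n$ and $i<2n$.

The following objects are chosen uniformly and independently:
\begin{itemize}
\item for every $m$ a permutation of $\{0,1\}^m$, the union of these being $\pi$;
\item for every string $x$ a bit $A(x)$ and a \emph{key} $\kappa(x)\in\{0,1\}^{|x|}$;
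\item for every region $r$ and every address $a$ of $r$, a point $s_r(a)\in X_r$.
\end{itemize}
The range of $s_r$ is the \emph{coding area} of $r$. If $x$ belongs to it and $(w,i)$ is the least address with $s_r(w,i)=x$, then the \emph{label} of $x$ is $\ell(x)=w$. Strings outside all coding areas have the label $\ast$.

\subsection{Definition of the oracle}

The oracle $O$ answers four kinds of questions. Three of them only report ground data:
\begin{align*}
\Perm(u)&=\pi(u),\\
\Point(r,a)&=s_r(a),\\
\Open(x,y)&=\begin{cases}(A(x),\ell(x))&\text{if }y=\kappa(x),\\ \bot&\text{otherwise.}\end{cases}
\end{align*}
The fourth kind is $\Inv(r,z)$, for a string $z$. The questions $\Point(r,a)$ and $\Inv(r,z)$ must carry the padding $1^{2T_r}$. The other questions are not padded.

We define $\Inv(r,\cdot)$ by recursion on $T_r$. Call a string $x$ \emph{$r$-short} if $2^{|x|}\le T_r^3$.

\begin{definition}
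Let $r=(e,n)$ and $x\in X_r$. The \emph{blind run} on $x$ is the run of $f_e$ on $x$ in which $\Open(x',y)$ is answered by $\bot$ whenever $x'$ is not $r$-short, and all other questions are answered correctly. Its output is $h_r(x)$.
\end{definition}

Because of the padding, this run asks $\Point(r',\cdot)$ or $\Inv(r',\cdot)$ only if $T_{r'}\le T_r/2$. So $h_r$ is well defined. There are two cases.

\paragraph{Case a.} The function $h_r$ is not injective. We call $r$ \emph{inactive} and let $\Inv(r,z)=\bot$ for every $z$.

\paragraph{Case b.} The function $h_r$ is injective. We call $r$ \emph{active}. If $(w,i)$ is the least address with $h_r(s_r(w,i))=z$, we let $\Inv(r,z)=w$. If there is no such address, we let $\Inv(r,z)=\bot$.

\medskip
This completes the definition. We shall show that almost every choice of the ground data gives an oracle as in the first theorem.

\subsection{Discussion of case b}

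The case distinction cannot be dropped. If $h_r$ had large fibres, the coding area would meet them, and $\Inv$ would find solutions of search problems. In case b a value $z$ has at most one preimage, which is very unlikely to lie in the coding area. For this reasoning $h_r$ has to be independent of its own coding area.

Let $\mathcal F_r$ be the $\sigma$-algebra generated by $\pi$, by the values of $A$ and $\kappa$ on $r$-short strings, and by those $s_{r'}$ for which $T_{r'}<T_r$ or the members of $X_{r'}$ are $r$-short. Call $r$ \emph{tall} if the members of $X_r$ are not $r$-short. For fixed $e$, all but finitely many regions $(e,n)$ are tall.

\begin{lemma}\label{independence}
The blind runs on $X_r$, and the functions $\Inv(r',\cdot)$ with $T_{r'}<T_r$, are $\mathcal F_r$-measurable. If $r$ is tall, then $s_r$ is independent of the $\sigma$-algebra generated by $\mathcal F_r$ and all of $\kappa$.
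\end{lemma}

\begin{proof}
We use induction on $T_r$. If $T_{r'}<T_r$, then $\mathcal F_{r'}\subseteq\mathcal F_r$, and $\Inv(r',\cdot)$ is determined by $h_{r'}$ and $s_{r'}$. All other answers in a blind run are read off from the generators of $\mathcal F_r$. If $r$ is tall, then $s_r$ is not among these generators.
\end{proof}

Call $x\in X_r$ \emph{quiet} if its blind run asks no question $\Open(x',\kappa(x'))$ where $x'$ is not $r$-short.

\begin{lemma}\label{quiet}
Let $r=(e,n)$ and $x\in X_r$. If $x$ is quiet, then $f_e^O(x)=h_r(x)$. Moreover
$\Pr[x\text{ is not quiet}\mid\mathcal F_r]\le T_r^{-2}$.
\end{lemma}

\begin{proof}
If $x$ is quiet, then every answer in its blind run is correct. Given $\mathcal F_r$, the run is fixed, while the keys of strings which are not $r$-short are still uniform. Each of the at most $T_r$ questions contains such a key with probability at most $T_r^{-3}$.
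\end{proof}

\section{Proof of the first Main Theorem}

\subsection{The two cases}

In case a the transducer is destroyed.

\begin{lemma}\label{casea}
Almost surely the following holds for every $e$. If infinitely many regions $(e,n)$ are inactive, then there are strings $x,x'$ with
\[
\ell(x)=\ell(x')=\ast,\qquad A(x)\ne A(x'),\qquad f_e^O(x)=f_e^O(x').
\]
\end{lemma}

\begin{proof}
Fix $e$ and consider the tall regions $r=(e,n)$. If $r$ is inactive, let $(x_r,x'_r)$ be the least pair of distinct points with the same value under $h_r$. This pair is $\mathcal F_r$-measurable. By Lemmas \ref{independence} and \ref{quiet}, the probability that $r$ is inactive and one of the two points is not quiet or lies in the coding area is at most
\[
2T_r^{-2}+4n2^{-7n}.
\]
This is summable over $n$. So almost surely, for all large inactive $r$, both points have the label $\ast$ and $f_e^O(x_r)=f_e^O(x'_r)$.

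Now fix all ground data except $A$, and reveal $A$ length by length. Whether $r$ is inactive, and the pair $(x_r,x'_r)$, are decided before we reach the length of the members of $X_r$, since $r$ is tall. If $r$ is inactive, then $A(x_r)\ne A(x'_r)$ has conditional probability $1/2$. By L\'evy's lemma this almost surely happens infinitely often, provided that infinitely many of the regions are inactive.
\end{proof}

In case b the coding succeeds. For $r=(e,n)$, call $x\in X_r$ \emph{good} if it is quiet, $|h_r(x)|>n$, and $\Inv((e,n'),h_r(x))=\bot$ for every region $(e,n')$ with $n'<n$.

\begin{lemma}\label{caseb}
Almost surely the following holds for every $e$ and all but finitely many active regions $r=(e,n)$. The function $s_r$ is injective, and for every $w\in\{0,1\}^n$ there is an $i<2n$ such that $s_r(w,i)$ is good.
\end{lemma}

\begin{proof}
Let $r$ be tall. By Lemma \ref{quiet} and Markov's inequality, with probability at least $1-4T_r^{-2}$ at most a quarter of $X_r$ is not quiet. The other two requirements exclude at most $2^{n+1}+2n2^n$ values of $h_r$. If $r$ is active, they exclude at most that many points, which is less than a quarter of $X_r$. So at least half of $X_r$ is then good.

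By Lemma \ref{independence}, $s_r$ is independent of the pair formed by $h_r$ and the set of good points. If at least half of $X_r$ is good, the conditional probability that some $w$ has no good point $s_r(w,i)$ is therefore at most $2^n2^{-2n}$. Finally, $s_r$ fails to be injective with probability at most $(2n2^n)^22^{-8n}$. The three bounds are summable over $n$.
\end{proof}

\subsection{The isomorphism property}

Fix ground data for which the conclusions of Lemmas \ref{casea} and \ref{caseb} hold. For an arbitrary set $B$ of strings let
\[
D_B=\{x:\ell(x)=\ast\text{ and }x\in A\}\ \cup\ \{x:\ell(x)=v01^t\text{ for some }v\in B,\ t\ge0\}.
\]

\begin{lemma}\label{strong}
Relative to $O$, if $D_B$ reduces to $L$, then $B$ strongly reduces to $L$.
\end{lemma}

\begin{proof}
Let $f_e^O$ reduce $D_B$ to $L$. Exactly one member of a pair as in Lemma \ref{casea} would belong to $D_B$, so there is no such pair. Hence there is an $n_0$ such that for every $n\in\mathcal N$ with $n\geq n_0$, the pair $(e,n)$ is an active region which satisfies the conclusion of Lemma \ref{caseb}.

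Given $v$, let $n\in\mathcal N$ be least with $n\ge n_0$ and $n>|v|$. Then $n$ is polynomially bounded in $|v|$. Let $r=(e,n)$ and let $w=v01^t$ have length $n$. Compute the strings $z_i=f_e^O(s_r(w,i))$ for $i<2n$. Let $g(v)$ be the first $z_i$ such that
\begin{enumerate}
\item[(i)] $|z_i|>n$ and $\Inv(r,z_i)=w$, and
\item[(ii)] $\Inv((e,n'),z_i)=\bot$ for all regions $(e,n')$ with $n'<n$.
\end{enumerate}
Such a string exists. Indeed, if $s_r(w,i)$ is good, then $z_i=h_r(s_r(w,i))$, and $\Inv(r,z_i)=w$ because $h_r$ and $s_r$ are injective. As $e$ is fixed, the padding has polynomial length, so $g$ is computable in polynomial time. It increases length by (i). Since $\ell(s_r(w,i))=w$ for every $i$, we have
\[
v\in B\iff s_r(w,i)\in D_B\iff z_i\in L .
\]
So $g$ reduces $B$ to $L$.

To invert $g$ at $z$, search for the least $n<|z|$ such that $(e,n)$ is a region and $\Inv((e,n),z)\ne\bot$. Write the answer as $v01^t$ and test whether $g(v)=z$. If any step fails, reject. By (i) and (ii) this procedure returns $v$ on input $g(v)$. In particular $g$ is injective.
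\end{proof}

Let $\mathcal C$ be one of $\Sigma_k^{p,O}$ for $k\geq 1$, $\mathsf{PSPACE}^O$, $\mathsf{EXP}^O$ or $\mathsf{NEXP}^O$. If $B\in\mathcal C$, then $D_B\in\mathcal C$. To see this, guess or search for the key of $x$, ask $\Open$, and either use the bit $A(x)$ or test whether $v\in B$, where $|v|<|x|$.

If $B$ and $L$ are both complete for $\mathcal C$, then $D_B$ reduces to $L$ and $D_L$ reduces to $B$. By Lemma \ref{strong} and Fact \ref{CB}, the sets $B$ and $L$ are isomorphic. Taking complements gives the result for $\Pi_k^{p,O}$. This proves item 1.

\subsection{The hierarchy}

\begin{lemma}
Almost surely $\PH^O$ is infinite.
\end{lemma}

\begin{proof}
We have $A\in\NP^O$, by guessing the key. The answers to $\Perm$ and $\Point$ do not depend on $A$, and the answer to $\Open(x,y)$ depends on $A$ only through $A(x)$. By Lemma \ref{independence}, $\Inv(r,z)$ depends on $A$ only through its values on the $r$-short strings. There are fewer than $2T_r^3$ of these, which is polynomial in the length of the question.

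Let $Y$ be the oracle which receives a question together with a proposed list of these bits of $A$, and returns the resulting answer. Then $Y$ is determined by $\pi$, $\kappa$ and the $s_r$, so it is independent of $A$. Also $O\in\Pol^{A\oplus Y}$. Now apply Lemma \ref{hierarchy}.
\end{proof}

\subsection{The one-way permutation}

The permutation $\pi$ is computable in polynomial time from $O$. The next lemma therefore finishes the proof of the first theorem, with $\varepsilon=1/6$.

\begin{lemma}\label{oneway}
Almost surely, every probabilistic oracle machine $M$ running in time $2^{m/6}$ inverts $\pi$ on a uniform $y\in\{0,1\}^m$ with probability at most $2^{-m/6}$, for all large $m$.
\end{lemma}

\begin{proof}
Fix $M$ and a large $m$, and put $q=2^{m/6}$. We show that $M$ succeeds with probability at most $q^{-2}$, taken over $y$, the coins and the ground data. By Markov's inequality, the ground data for which its success probability exceeds $q^{-1}$ then have measure at most $q^{-1}$. This is summable over $m$, and there are countably many machines, so the lemma follows.

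Call a region $r=(e,n)$ \emph{relevant} if $T_r\le q$. The number $\rho$ of relevant regions is at most $(\log\log q)^2$. A relevant region is \emph{narrow} if $2^n\le q$, and \emph{wide} otherwise. Wide regions are tall.

\medskip\noindent\emph{The simulator.}
For each set $S$ of relevant regions we define a procedure $M_S$, which regards $S$ as the set of active ones. To \emph{evaluate} an address $a$ of $r\in S$, it reads $s_r(a)$, simulates the blind run on this point, and records the output. The procedure first evaluates all addresses of the narrow regions in $S$, in order of increasing $T_r$. Then it simulates $M$ on $y$. In all simulated runs it answers questions as follows.
\begin{itemize}
\item $\Perm$ is answered by a query to $\pi$.
\item $\Open(x,\cdot)$ is answered by $\bot$ if $x\in X_r$ for a wide $r$, or if the definition of the current blind run requires this. Otherwise it is answered correctly.
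\item $\Point(r,a)$ is answered correctly. If $r\in S$ and $a$ has not been evaluated, it is evaluated first.
\item $\Inv(r,z)$ is answered by the first coordinate of the least address of $r$ with recorded output $z$, and by $\bot$ if there is none.
\end{itemize}

By the padding, a run of $t$ steps directly starts evaluations whose time bounds add up to at most $t/2$. Together with all nested evaluations it has at most $2t$ steps. A narrow region has at most $2q\log q$ addresses. So the total number of simulated steps is at most
\[
2q+\rho\cdot2q\log q\cdot 2q\le q^3 .
\]
Thus $M_S$ makes at most $q^3$ queries to $\pi$, and everything else it reads is independent of $\pi$. It finds $\pi^{-1}(y)$ with probability at most $(q^3+1)2^{-m}\le2q^{-3}$.

\medskip\noindent\emph{Accidents.}
We say that an accident occurs in the run of $M_S$ if
\begin{enumerate}
\item[(a)] $\Open(x,\kappa(x))$ is asked, where $x\in X_r$ and $r$ is wide, or
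\item[(b)] $\Inv(r,z)$ is asked, where $r$ is wide and active, and $h_r(s_r(a))=z$ for an address $a$ whose value $s_r(a)$ has not been read so far.
\end{enumerate}
The procedure never reads the keys in (a). So (a) has probability at most $q^3q^{-8}$.

For (b), fix a wide $r=(e,n)$ and condition on $y$, the coins and all ground data except $s_r$. This fixes $h_r$, by Lemma \ref{independence}. Suppose that it is injective. The procedure learns about $s_r$ only by reading single values, so the unread values remain uniform. As $z$ has at most one preimage, each question $\Inv(r,z)$ causes an accident with probability at most
\[
2n2^n\cdot2^{-8n}\le2^{-6n}<q^{-6}.
\]
Summing over questions and regions, (b) has probability at most $\rho q^{-3}$. These estimates hold for every fixed $S$, whether or not it is the correct set.

\begin{claim}
If $S$ is the set of active relevant regions and no accident occurs, then $M_S$ and $M^O$ have the same output.
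\end{claim}

Consider the first answer which differs from the one in the run being simulated. All earlier records are correct. Since (a) does not occur, the question has the form $\Inv(r,z)$, and $r\in S$. Every unfinished evaluation belongs to a region $r'$ with $T_{r'}>T_r$. Hence, if $r$ is narrow, all its addresses have been evaluated. If $r$ is wide, all addresses which have been read have been evaluated, and no other address has the value $z$, since (b) does not occur. In both cases the answer is correct. This proves the claim.

Summing over the $2^\rho=q^{o(1)}$ sets $S$, we find that $M^O$ succeeds with probability at most
\[
2^\rho\bigl(2q^{-3}+q^{-5}+\rho q^{-3}\bigr)\le q^{-2}.\qedhere
\]
\end{proof}

\section{Unique witnesses and an infinite hierarchy}

We turn to the second theorem. The symbols $A$, $\kappa$ and $O$ are now defined afresh.

\subsection{The coding}

An \emph{instance} is a nonempty string $\varphi$, read as a Boolean circuit with oracle gates. We use an encoding in which the queries of one evaluation have total length at most $|\varphi|$. Strings which encode no circuit count as unsatisfiable circuits.

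Choose a set $A$ and keys $\kappa(\varphi)\in\{0,1\}^{9|\varphi|}$ uniformly and independently. By recursion on length define
\[
O=\{0u:u\in A\}\ \cup\ \{1\varphi\kappa(\varphi):\varphi\text{ is satisfiable relative to }O\}.
\]
Call an instance \emph{true} if it is satisfiable relative to $O$. Every set in $\NP^O$ reduces to the set of true instances. The latter is accepted by guessing $y\in\{0,1\}^{9|\varphi|}$ and asking whether $1\varphi y\in O$. Hence $\NP^O=\UP^O$.

The danger is that an instance may contain the key of a shorter one. It can then assert that the shorter one is false, and such negations can be nested. We show that the nesting adds little power.

\begin{lemma}\label{low}
For every $A$ and almost every $\kappa$, the set of true instances belongs to $\Pol^{\NP^{A\oplus\kappa}}$.
\end{lemma}

It follows that almost surely $O\in\Pol^{\NP^{A\oplus\kappa}}$. So Lemma \ref{hierarchy}, with $Y=\kappa$, gives the second theorem. It remains to prove Lemma \ref{low}.

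\subsection{Legal certificates}

A query $1\chi y$ with $|y|=9|\chi|>0$ is said to \emph{mention} $\chi$.

\begin{definition}
A \emph{certificate} for $\psi$ consists of an input and a list of oracle answers which make $\psi$ accept, subject to the following recursive requirements.
\begin{itemize}
\item Queries which mention no instance are answered correctly.
\item If a query $1\chi y$ mentioning $\chi$ is answered positively, then $y=\kappa(\chi)$ and a certificate for $\chi$ is attached.
\end{itemize}
Attached certificates count as parts of the whole, and no string may receive both answers in the whole. A certificate \emph{uses} $\chi$ if it answers $1\chi\kappa(\chi)$ positively, and \emph{denies} $\chi$ if it answers this string negatively.
\end{definition}

The instances mentioned in a certificate for $\psi$, counted with multiplicity, have total length at most
\begin{equation}\label{size}
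|\psi|\,(10^{-1}+10^{-2}+\cdots)=|\psi|/9 .
\end{equation}
So certificates have polynomial size and can be checked in polynomial time from $A\oplus\kappa$.

An instance is true if and only if it has a certificate which denies no true instance. For one direction, use the correct answers throughout. For the other, induction on length shows that all answers in such a certificate are correct.

The following algorithm decides whether $\varphi$ is true. It keeps a set $R$ of instances, initially $\{\varphi\}$, some of which are marked as true or false. A certificate is \emph{legal} if it denies no instance which is currently marked as true. Thus legality narrows as the algorithm proceeds.

In each round, let $\psi$ be the length-lexicographically least unmarked member of $R$. Using an $\NP^{A\oplus\kappa}$ oracle, search for the lexicographically least legal certificate $C$ for $\psi$.
\begin{enumerate}
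\item[(i)] If there is none, mark $\psi$ as false.
\item[(ii)] If $C$ denies no instance outside $R$, mark $\psi$ as true.
\item[(iii)] Otherwise leave $\psi$ unmarked. We say that the round \emph{fails}, and call the least instance outside $R$ which $C$ denies its \emph{cause}.
\end{enumerate}
In cases (ii) and (iii), add all instances mentioned in $C$ to $R$. Stop when $\varphi$ is marked.

All marks are correct, by induction on the rounds. This is immediate in case (i). In case (ii), every denied instance belongs to $R$ and is shorter than $\psi$. It is therefore marked, and by legality it is marked as false.

\subsection{Proof of the second Main Theorem}

Let $s=|\varphi|\geq 7$. Suppose that at most $3s$ rounds have failed so far, and let $W$ be the total length of the members of $R$. Every other round marks a new member of $R$. By \eqref{size},
\[
W\le s+3s\cdot s/9+W/9 .
\]
So the number of rounds so far is at most $W+3s\le(9s+3s^2)/8+3s\le s^2$. The algorithm therefore takes polynomial time unless $3s$ rounds fail.

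\begin{lemma}\label{failures}
For fixed $A$ and $\varphi$, the probability that at least $3s$ rounds fail is at most $(2s^{-5})^s$.
\end{lemma}

\begin{proof}
Different failed rounds have different causes, since a cause enters $R$. Fewer than $2s$ instances $\chi$ satisfy $2^{|\chi|}\le s$. So among the first $3s$ causes there are at least $s$ with $2^{|\chi|}>s$. Let $\chi_1,\dots,\chi_s$ be the first $s$ of these.

The \emph{record} of the run lists, for every $j$, the instance $\chi_j$, the number of its round, and the first place where the certificate of that round denies it. There are at most $s^2$ possible rounds and, by \eqref{size}, at most $s$ possible places.

\begin{claim}
The record and the keys of all instances other than $\chi_1,\dots,\chi_s$ determine $\kappa(\chi_1),\dots,\kappa(\chi_s)$.
\end{claim}

We replay the run. Call $\chi_j$ \emph{missing} until its round has been replayed. No missing instance belongs to the current $R$, so we know the keys of all marked instances. Hence we can recognize the legal certificates which use no missing instance.

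If the actual round finds no legal certificate, neither do we. Otherwise its certificate $C$ uses no missing $\chi_j$. Indeed, before the round of $\chi_j$, the certificate does not even mention $\chi_j$, for $\chi_j$ would then have entered $R$ too early. In the round of $\chi_j$ it denies $\chi_j$, and so cannot use it. Consequently $C$ is the least of the certificates which we recognize.

If this is the round of $\chi_j$, we read $\kappa(\chi_j)$ from the recorded place in $C$. We now know the keys of all instances mentioned in $C$, and can complete the round. This proves the claim.

By the claim, a given record occurs with probability at most $\prod_j2^{-9|\chi_j|}$. Summing over all records gives at most
\[
\Bigl(s^3\sum_{t>\log s}2^t2^{-9t}\Bigr)^s\le(2s^{-5})^s.\qedhere
\]
\end{proof}

There are $2^s$ instances of length $s$, and $\sum_s(4s^{-5})^s$ converges. So almost surely the algorithm stops within $|\varphi|^2$ rounds on all but finitely many $\varphi$. This proves Lemma \ref{low}, and with it the second theorem.

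\section{Possible further applications and open problems}

Both theorems are about relativized worlds. They limit the methods which could derive a contradiction or a collapse, and do not decide the unrelativized statements.

The simulation in Lemma \ref{oneway} uses nothing about $\pi$ except its independence from the other ground data. We therefore expect it to preserve other primitives whose security rests on counting queries. The lemma covers uniform probabilistic machines only.

\begin{question}
Is $\pi$ one-way against non-uniform circuits relative to the first oracle?
\end{question}

The isomorphisms we construct ask questions which are longer than the running time of the given reduction. This is how they stay hidden from it.

\begin{question}
Is there a plausible cryptographic assumption which replaces $\Open$, $\Point$ and $\Inv$, and implies that all $\NP$-complete sets are isomorphic via polynomial size circuits?
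\end{question}

Finally, the first theorem treats all levels of the hierarchy at once, while the second treats only the first level.

\begin{question}
Is there an oracle relative to which the hierarchy is infinite and $\Sigma^p_{k+1}=\UP^{\Sigma^p_k}$ for every $k$?
\end{question}

\end{document}
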